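# A short proof of the conjugator length theorem for the Baumslag–Gersten group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillis proved that the conjugator length function of the Baumslag–Gersten group is equivalent to a tower of exponentials of height $\log_2 n$. We give a short proof that quotes only the textbook lemmas of Britton and Collins, and that determines the height to within $4$. The same argument gives Gillis's companion theorem on iterated Baumslag–Solitar groups.

## 1. Introduction

The Baumslag–Gersten group is
$$G=\langle a,b,t\mid bab^{-1}=a^2,\ tat^{-1}=b\rangle .$$
Write $\ell(w)$ for the length of a word $w$. For conjugate $u,v$, let $c(u,v)$ be the least length of a word $g$ with $g^{-1}ug=v$. The *conjugator length function* $\mathrm{CL}_G(n)$ is the maximum of $c(u,v)$ over conjugate words with $\ell(u)+\ell(v)\le n$.

Write $f\preceq f'$ if $f(n)\le Cf'(Cn+C)+Cn+C$ for some constant $C$, and $f\simeq f'$ if $f\preceq f'\preceq f$. Up to $\simeq$, conjugator length does not depend on the finite generating set. Put
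$$E(0,n)=n,\qquad E(j+1,n)=2^{E(j,n)},\qquad T(j)=E(j,1).$$

**Theorem A.** *For all $n\ge 64$,*
$$T(\lfloor\log_2 n\rfloor-4)\ \le\ \mathrm{CL}_G(n)\ \le\ T(\lfloor\log_2 n\rfloor+4).$$
*In particular, $\mathrm{CL}_G(n)\simeq E(\lfloor \log_2 n\rfloor,1)$.*

The last assertion follows because replacing $n$ by $16n$ raises the height by $4$.

**Previous work.** The equivalence in Theorem A is the main theorem of Gillis [4, Theorem 1.4], and his is the only proof I know of. Both of its bounds use annular diagrams. Its lower bound passes through the iterated Baumslag–Solitar groups and a minimality theorem for signed binary expansions [7]. Its upper bound imports three results:

- Platonov's estimate for the distortion of $\langle a\rangle$ [8];
- the conjugacy algorithm of Diekert, Myasnikov and Weiß [2];
- Sale's linear bound on conjugator length in $\mathrm{BS}(1,2)$ [9], which also has an elementary proof in [1].

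**What is new.** The contribution is the proof, together with the explicit constants. The main new ingredient is a norm on $\langle a,b\rangle$ that takes the same value on $a^k$ and $b^k$. It therefore bounds word length in $G$ from below (Lemma 2), and the lower bound follows in a few lines. The proof of Theorem A uses no diagrams, no iterated Baumslag–Solitar groups and no theory of signed expansions. The three imported results are not assumed: what we need from them is proved in full.

Several ideas are borrowed. The hard pair in Proposition 3, and the idea of counting binary digits of its conjugator, are Gillis's. The statements of Lemmas 4 and 5 are, up to constants, due to Platonov and Sale, and I claim no novelty for the ideas in their proofs. Case 1 of Proposition 6 condenses a computation in [2].

Sections 2–4 prove Theorem A. Section 5, which is not needed for Theorem A, recovers the other theorem of [4].

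## 2. Reduced words

The group $G$ is an HNN extension, with stable letter $t$, of $B=\langle a,b\rangle=\mathrm{BS}(1,2)=\mathbb Z[\frac12]\rtimes\mathbb Z$. In coordinates,
$$(r,p)(r',p')=(r+2^pr',\,p+p'),\qquad a=(1,0),\quad b=(0,1).$$
Thus $g=(x,k)$ satisfies $g^{-1}(r,p)g=(r',p')$ if and only if
$$p=p'\quad\text{and}\quad(2^p-1)x=2^kr'-r.\tag{1}$$

A *pinch* is a word $twt^{-1}$ in which $w$ represents a power of $a$, or a word $t^{-1}wt$ in which $w$ represents a power of $b$. The word $w$ may itself contain letters $t^{\pm1}$. A *syllable* is a pinch or one of the letters $a^{\pm1},b^{\pm1}$. A syllable represents some $a^k$ or $b^k$, and we call $k$ its *exponent*. A *block* is a possibly empty concatenation of syllables.

A *decomposition* of a word $w$ is a letter-for-letter factorisation
$$w=w_0t^{\varepsilon_1}w_1\cdots t^{\varepsilon_d}w_d,\qquad \varepsilon_i=\pm1,$$
in which the $w_i$ are blocks. It is *reduced* if no $t^{\varepsilon_i}w_it^{\varepsilon_{i+1}}$ is a pinch. It is *cyclically reduced* if $d=0$, or if it is reduced, $w_d$ is empty, and $t^{\varepsilon_d}w_0t^{\varepsilon_1}$ is not a pinch. In the latter case, a *rotation* moves an initial segment $w_0t^{\varepsilon_1}\cdots w_{i-1}t^{\varepsilon_i}$ to the end.

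We use two standard facts about HNN extensions [6, §IV.2].

**Britton's lemma.** If $d\ge1$, all $h_i\in B$, and $h_0t^{\varepsilon_1}h_1\cdots t^{\varepsilon_d}h_d\in B$, then some $t^{\varepsilon_i}h_it^{\varepsilon_{i+1}}$ is a pinch.

**Collins' lemma** [6, Theorem IV.2.5]. Cyclically reduced decompositions of conjugate words $u,v$ have the same $d$. If $d\ge1$ and $u$ ends in $t^{-1}$, then for some $k\in\mathbb Z$ the element $b^{-k}ub^k$ equals a rotation of $v$ that ends in $t^{-1}$.

**Lemma 1.**

(i) *Every word has a reduced decomposition, and has a cyclic permutation with a cyclically reduced decomposition.*

(ii) *Every word representing an element of $B$ is a block.*

(iii) *Suppose $h$ and $w^{-1}hw$ lie in $B$. Take a reduced decomposition of $w$, and conjugate $h$ successively by $w_0,t^{\varepsilon_1},w_1,\dots,w_d$. Then we never leave $B$, and each $t$-step has the form $a^k\mapsto b^k$ or $b^k\mapsto a^k$.*

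*Proof.* (i) Cutting at every letter $t^{\pm1}$ gives a decomposition. One with $d$ minimal is reduced, since a pinch could be merged with its two neighbouring blocks. For the second claim, minimise $d$ over all cyclic permutations and move $w_d$ to the front.

(ii) By Britton's lemma, a reduced decomposition of such a word has $d=0$.

(iii) If $d\ge1$, Britton's lemma gives a pinch in $w^{-1}hw$. It can only be the central one, $t^{-\varepsilon_1}(w_0^{-1}hw_0)t^{\varepsilon_1}$. Evaluate it and induct on $d$. ∎

## 3. The lower bound

For $r\in\mathbb Z[\frac12]$, define
$$\varphi(r)=\sum_{j\in\mathbb Z}\operatorname{dist}(2^jr,\mathbb Z).$$
This is an unweighted, two-sided variant of Takagi's series (see [5]). It converges because its terms vanish for large $j$ and are at most $2^j|r|$. Directly from the definition,
$$\varphi(r+r')\le\varphi(r)+\varphi(r'),\qquad \varphi(2r)=\varphi(r),\qquad \varphi(\pm1)=\tfrac12+\tfrac14+\dots=1.$$
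Put $\|(r,p)\|=\varphi(r)+\varphi(p)$. Then $\|hh'\|\le\|h\|+\|h'\|$ for all $h,h'\in B$, and
$$\|a^k\|=\varphi(k)=\|b^k\|.$$

**Lemma 2.** *If a word $w$ in $a,b,t$ represents an element of $B$, then $\|w\|\le\ell(w)$.*

*Proof.* Induct on $\ell(w)$. By Lemma 1(ii) and subadditivity, it suffices to treat a single syllable. A letter has norm $1$. A pinch $t^{\pm1}w't^{\mp1}$ has the same norm as $w'$, and $\|w'\|\le\ell(w')$ by induction. ∎

**Proposition 3.** *Let $N\ge2$ be even, and let $u=ab^Na^{-1}b^{-N}b^2$. Then $u$ is conjugate to $b^2$ in $B$, and $c(u,b^2)\ge N/4$ in $G$.*

*Proof.* We have $u=(1-2^N,2)$. By (1), an element of $B$ conjugates $u$ to $b^2$ exactly when its first coordinate is the integer $\rho=(2^N-1)/3$.

In binary, $\rho=0101\cdots01$, with $N$ digits. For $1\le i\le N$, the fractional part of $2^{-i}\rho$ therefore begins $.01$ or $.10$, and so lies in $[\frac14,\frac34]$. Hence $\varphi(\rho)\ge N/4$.

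Let $w$ be any word with $w^{-1}uw=b^2$, and take a reduced decomposition of $w$. Then $w_0^{-1}uw_0$ is a power of $a$ or of $b$. This is clear if $d=0$, and otherwise follows from Lemma 1(iii). Its second coordinate is $2$, so it equals $b^2$. Thus $w_0$ has first coordinate $\rho$, and Lemma 2 gives
$$\ell(w)\ge\ell(w_0)\ge\|w_0\|\ge\varphi(\rho)\ge N/4.\qquad∎$$

Now take the well-known words $y_0=b$ and $y_{j+1}=t\,y_j\,a\,y_j^{-1}t^{-1}$ (see [2, 3]). The word $y_j$ has length $2^{j+2}-3$ and represents $b^{T(j)}$. So for $N=T(j)$, the pair in Proposition 3 can be written with total length $2^{j+3}$. For $j\ge3$ we obtain
$$\mathrm{CL}_G(2^{j+3})\ge T(j)/4\ge T(j-1).$$
Taking $j=\lfloor\log_2n\rfloor-3$ proves the lower bound in Theorem A.

## 4. The upper bound

We first bound the exponents of syllables. We then find a conjugator whose length is linear in these exponents.

Let $D(n)$ be the largest $|k|$ such that a word of length at most $n$ represents $a^k$ or $b^k$. The function $D$ is nondecreasing, and $D(1)=1$.

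**Lemma 4.** *For $n\ge1$, we have $16n^2D(n)\le T(\lfloor\log_2n\rfloor+4)$.*

*Proof.* Let $2\le n\le 2M$, and let $w$ be a word of length at most $n$ representing $a^k$ or $b^k$. By Lemma 1(ii), $w$ consists of at most $n$ syllables. Each has exponent at most $D(n-1)$ in absolute value; for a pinch, strip off its two outer letters to see this.

If $w=b^k$, then $k$ is the total exponent of the $b$-syllables, so $|k|\le nD(n-1)$.

If $w=a^k$, then $k=\sum_i2^{p_i}k_i$. Here $a^{k_i}$ is the $i$-th $a$-syllable, and $p_i$ is the total exponent of the $b$-syllables to its left. Those to its right have total exponent $-p_i$. One of the two sides has at most $M$ letters, so $|p_i|\le MD(M)$.

Together these give
$$D(n)\le 2M\cdot2^{MD(M)}D(n-1)\le 4^{MD(M)}D(n-1).$$
Applying this for $n=2,\dots,2M$ yields $D(2M)\le2^{4M^2D(M)}$. So $f(M)=16M^2D(M)$ satisfies
$$f(2M)\le 64M^2\cdot2^{4M^2D(M)}\le 2^{6M^2+4M^2D(M)}\le2^{f(M)}.$$
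Since $f(1)=16=T(3)$, we get $f(2^j)\le T(j+3)$ for all $j\ge0$. The lemma follows because $f$ is increasing. ∎

Suppose a word of length $\lambda$ in $a,b$ represents $(r,p)$. Left multiplication by a letter sends $r$ to $r\pm1$ or $2^{\pm1}r$, so by induction
$$|p|\le\lambda,\qquad |r|\le2^\lambda,\qquad 2^\lambda r\in\mathbb Z.\tag{2}$$
Consequently, if two words in $a,b$ of total length at most $L$ have first coordinates $r$ and $r'$, then
$$r=2^kr'\ne0\quad\Longrightarrow\quad|k|\le L.\tag{3}$$

**Lemma 5.** *Let $u,v$ be words in $a,b$ of total length $L$ that are conjugate in $B$. Then some word in $a,b$ of length at most $7L$ conjugates $u$ to $v$.*

*Proof.* We may assume $u\ne1$. Let $g=(x,k)$ conjugate $u=(r,p)$ to $v=(r',p)$. If $p=0$, then $b^k$ is also a conjugator by (1), and $|k|\le L$ by (3).

Otherwise, inverting $u$ and $v$ if necessary, assume $p>0$. Replacing $g$ by a suitable $u^ig$, assume $0\le k<p$. Then (1) and (2) give $|x|\le|r|+|r'|\le2^L$. They also give $2^Lx\in\mathbb Z$, because $x$ is dyadic and $2^p-1$ is odd. Hence $x=\sum_{j=-L}^Le_j2^j$ with $e_j\in\{0,\pm1\}$, and
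$$g=b^{-L}\,a^{e_{-L}}\,b\,a^{e_{-L+1}}\,b\cdots b\,a^{e_L}\,b^{k-L}.$$
This word has length at most $6L+1\le7L$. ∎

**Proposition 6.** *Let $u,v$ be words of total length at most $n$ that are conjugate in $G$. Suppose every syllable in a cyclic permutation of $u$ or $v$ has exponent at most $K$ in absolute value. Then $u$ is conjugated to $v$ by a word $PzQ^{-1}$, where $P$ is a prefix of $u$, $Q$ is a prefix of $v$, and $\ell(z)\le15nK$.*

*Proof.* By Lemma 1(i), there are cyclic permutations $u'=P^{-1}uP$ and $v'=Q^{-1}vQ$ with cyclically reduced decompositions. Writing out each syllable as a power of $a$ or $b$ turns their blocks into words in $a,b$ of total length $L\le nK$. We find $z$ with $z^{-1}u'z=v'$ and $\ell(z)\le15L$. By Collins' lemma, the two decompositions have the same $d$.

**Case 1: $d\ge1$.** We may rotate $u'$ and $v'$, which only changes $P$ and $Q$. We may also invert both, which does not change their conjugators. So by Collins' lemma we may assume
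$$u'=h\,t^{\varepsilon}\cdots,\qquad v'=h'\,t^{\varepsilon'}\cdots,\qquad b^{-k}u'b^k=v',$$
where both decompositions end in $t^{-1}$, and $h=(r,p)$ and $h'=(r',p')$ are their first blocks.

The product $u'^{-1}b^kv'$ equals $b^k$, so it contains a pinch by Britton's lemma. This can only be the central one, $t^{-\varepsilon}(h^{-1}b^kh')t^{\varepsilon'}$. Note that $b^kh'=(2^kr',k+p')$.

- If $\varepsilon=-1$, then $b^kh'\in h\langle a\rangle$, so $k=p-p'$.
- If $\varepsilon=1$, then $b^kh'\in h\langle b\rangle$, so $2^kr'=r$. Here $r\ne0$, because $t^{-1}ht$ is not a pinch.

By (2) or (3), $|k|\le L$. Take $z=b^k$.

**Case 2: $d=0$, and $u',v'$ are conjugate in $B$.** Take $z$ from Lemma 5.

**Case 3: $d=0$, and $u',v'$ are not conjugate in $B$.** Then $u',v'\ne1$. By Lemma 1(iii), we can pass from $u'$ to $v'$ by conjugations in $B$ and exchanges $a^k\leftrightarrow b^k$. At least one exchange occurs, so each of $u',v'$ is conjugate in $B$ to a power of $a$ or $b$.

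A nonzero dyadic number is uniquely $2^j$ times an odd integer, its *odd part*. To a nontrivial element $(r,p)$ of $B$, assign the odd part of $p$ if $p\ne0$, and the odd part of $r$ if $p=0$. This number is preserved by exchanges and, by (1), by conjugation in $B$. So it has the same value $\omega$ for $u'$ and $v'$.

We conjugate $u'=(r,p)$ to $a^\omega$ by a word $z_u$. Let $\lambda$ be the length of $u'$ written out in $a,b$.

- If $p=0$, then $r=2^j\omega$ with $|j|\le\lambda$, by (2). Take $z_u=b^j$.
- If $p\ne0$, then $|p|\le\lambda$, so $p=2^j\omega$ with $0\le j<\lambda$. By Lemma 5, some word $h$ in $a,b$ of length at most $14\lambda$ conjugates $u'$ to $b^p$. Take $z_u=h\,t\,b^j$.

In both cases $\ell(z_u)\le15\lambda$. Define $z_v$ in the same way, and take $z=z_uz_v^{-1}$. ∎

We may always take $K=D(n)$. Hence, by Lemma 4,
$$\mathrm{CL}_G(n)\le n+15nD(n)\le T(\lfloor\log_2n\rfloor+4).$$
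This completes the proof of Theorem A. ∎

## 5. Iterated Baumslag–Solitar groups

Let $G_m=\langle s_0,\dots,s_m\mid s_is_{i-1}s_i^{-1}=s_{i-1}^2\ (1\le i\le m)\rangle$. Propositions 3 and 6 also yield [4, Theorem 1.3].

**Theorem B.** *For each $m\ge1$, $\mathrm{CL}_{G_m}(n)\simeq E(m-1,n)$.*

*Proof.* For $m=1$ this follows from Lemma 5, since $n\preceq f(n)$ for every $f$. Assume $m\ge2$ and $n\geq1$.

Let $H=\langle s_i\ (i\in\mathbb Z)\mid s_is_{i-1}s_i^{-1}=s_{i-1}^2\rangle$. It is built from $G_m$ by successively amalgamating copies of $B$ along infinite cyclic subgroups, so $G_m\le H$. Eliminating generators shows that $G=H\rtimes\langle t\rangle$, with $s_i=t^iat^{-i}$.

Call the $t$-exponent sum $\tau(w)$ the *height* of $w$. Call $w$ *admissible* if $\tau(w)=0$ and all its prefixes have height in $[0,m-1]$. To *translate* such a word, replace each $a$ or $b$ occurring at height $i$ by $s_i$ or $s_{i+1}$ respectively, and delete the letters $t^{\pm1}$. The result is an *$s$-word*, meaning a word in $s_0,\dots,s_m$. It represents the same element as $w$ and has length at most $\ell(w)$.

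Conversely, substituting $s_0=a$ and $s_i=t^{i-1}bt^{1-i}$ for $i\ge1$ turns an $s$-word into an admissible word at most $2m$ times as long, which translates back to it.

**Lower bound.** Let $N=E(m-1,n)$. Starting from $s_m^n$ and using $s_{i-1}^{2^k}=s_i^ks_{i-1}s_i^{-k}$, we can write $b^N=s_1^N$ as an $s$-word of length at most $2^{m-1}(n+1)$. The pair in Proposition 3 is conjugate in $G_m$, and any $s$-word conjugating it has length at least $N/(8m)$. Thus
$$\mathrm{CL}_{G_m}\big(2^m(n+1)+6\big)\ge E(m-1,n)/(8m).$$

**Upper bound.** We need two observations.

*(a) If an $s$-word of length at most $n$ represents $s_i^k$, where $0\le i\le m$, then $|k|\le E(m-i,n)$.*

If $i=m$, then $k$ is the exponent sum of $s_m$. Otherwise, apply Britton's lemma to $G_m$ as an HNN extension of $G_{m-1}$. It lets us remove the letters $s_m^{\pm1}$ in pairs. Each step replaces a subword $s_m^{\pm1}ws_m^{\mp1}$, where $w$ avoids $s_m$ and represents $s_{m-1}^e$, by $s_{m-1}^{2e}$ or $s_{m-1}^{e/2}$. Since $e$ is the exponent sum of $s_{m-1}$ in $w$, each step at most doubles the number of letters other than $s_m^{\pm1}$. If there were $j$ letters $s_m^{\pm1}$, the final word has length at most $(n-j)2^j\le2^n$. Now induct on $m-i$.

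*(b) If $u\in H\setminus\{1\}$, then all $g\in G$ conjugating $u$ to a given $v$ have the same height.*

Let $H_i$ be the kernel of the retraction of $H$ that kills the $s_j$ with $j\le i$ and fixes the others. Since $u$ involves only finitely many generators, there is a least $i=\mu(u)$ with $u\in H_i$. As $gH_ig^{-1}=H_{i+\tau(g)}$, we get $\tau(g)=\mu(u)-\mu(v)$.

Now take two $s$-words of total length at most $n$ that represent nontrivial conjugate elements of $G_m$. Convert them into admissible words $u,v$, whose letters keep their heights under cyclic permutation. The outer letters of a pinch pass between heights $i-1$ and $i$, for some $1\le i\le m-1$. If the pinch has exponent $k$, it translates to an $s$-word of length at most $n$ representing $s_i^k$. By (a), Proposition 6 therefore applies with $K=E(m-1,n)$. It gives a conjugator $W=PzQ^{-1}$ of length at most $32mnK$.

We claim that $W$ is admissible. By (b), $\tau(W)=0$, so the heights along $P$ and $Q^{-1}$ are heights of prefixes of $u$ and $v$. This settles Cases 1 and 2, where $z$ contains no $t^{\pm1}$.

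In Case 3, the words $Pz_u$ and $Qz_v$ have equal height, and each of $z_u,z_v$ contains at most one $t$ and no $t^{-1}$. So $W$ is admissible unless this common height is $m$. Suppose it is. Then $P$ has height $m-1$ and $z_u=htb^j$, where $h$ conjugates $u'$ to $b^p$ in $B$. The admissible word $Pht^{1-m}$ conjugates $u$ to $s_m^p$. Likewise $v'$ is conjugate in $B$ to some $b^{p'}$, and $v$ is conjugate in $G_m$ to $s_m^{p'}$. Comparing exponent sums of $s_m$ gives $p=p'$. So $u'$ and $v'$ are conjugate in $B$, contrary to the hypothesis of Case 3. This proves the claim.

Translating $W$ gives
$$\mathrm{CL}_{G_m}(n)\le32mn\,E(m-1,n)\le32m\,E(m-1,2n).\qquad∎$$
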